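# A short proof of Kokarev's theorem on the evaluation map and rational curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokarev proved that a closed symplectic manifold contains a rational curve for every compatible almost complex structure if some 2-sphere of symplectomorphisms has essential orbits. He proved the same for 2-tori when the Euler characteristic is non-zero, and he bounded the energy of the curve. We give a short proof with better bounds. For spheres, one quadratic identity controls a mod 2 continuation argument. For tori, an elementary substitution reduces the problem to spheres, so no further analysis is needed.

## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and let $G=\mathrm{Symp}(M,\omega)$. A compatible almost complex structure $J$ gives the metric $\omega(\cdot,J\cdot)$. Let $S(J)$ be the infimum of the energies $\frac12\int|du|^2$ of non-constant $J$-holomorphic spheres, with $S(J)=\infty$ if there are none. Norms of linear maps are Hilbert–Schmidt norms.

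A *family* is a continuous map $\phi:\Sigma\to G$, $z\mapsto\phi_z$, from a closed surface. Its *orbits* are the maps
$$\phi^x:\Sigma\to M,\qquad \phi^x(z)=\phi_z(x)\qquad(x\in M).$$
They are all homotopic, and we call them *essential* if they are not null-homotopic. The family is *smooth* if $(z,x)\mapsto\phi_z(x)$ is smooth.

The compact-open topology on $G$ is understood in the smooth sense, and $C^1$-continuity of families is all we use. This is also what the proof in [K] uses, since its reduction to smooth families is a $C^1$-approximation.

Give $\Sigma$ a metric and an orientation, and let $j$ be the resulting complex structure. For a linear map $L:T_z\Sigma\to T_xM$ put
$$q(L)=\omega(L\zeta,Lj\zeta),$$
where $\zeta$ is any unit vector. Then $q$ is a quadratic form in $L$, and $u^*\omega=q(du)\,d\mathrm{vol}$ for $u:\Sigma\to M$. Moreover
$$|q(L)|\le\tfrac12|L|^2,\qquad\text{and}\qquad q(L)=\tfrac12|L|^2\ \text{ if $L$ is complex linear.}\tag{1}$$
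The *energy* and the *area* of a smooth family are
$$E(\phi)=\frac12\int_\Sigma\max_x|d\phi^x|^2,\qquad A(\phi)=\int_\Sigma\max_x|q(d\phi^x)|.$$
By (1), $A(\phi)\le E(\phi)$. In local coordinates the integrand of $A$ is $\max_x|\omega(\partial_s\phi^x,\partial_t\phi^x)|\,ds\,dt$. Hence $A$ does not depend on $J$, or on the metric and orientation of $\Sigma$.

### What was known

**Theorem (Kokarev [K]).** *Suppose that $\Sigma=S^2$, or that $\Sigma=T^2$ and $\chi(M)\neq0$. Let $\phi:\Sigma\to G$ have essential orbits, and let $J$ be any compatible almost complex structure.*

*(a) There is a non-constant $J$-holomorphic sphere in $M$.*

*(b) If $\phi$ is smooth, then for every conformal structure on $\Sigma$,*
$$S(J)\le E(\phi)+\Delta(\phi),\qquad\text{where }\ \Delta(\phi)=\int_\Sigma\Big(\max_x q(d\phi^x)-\min_x q(d\phi^x)\Big)\ge0.$$

Part (a) is the main theorem of [K], Theorem 1 there. Part (b) is the contrapositive of the quantitative Theorem 4 of [K]. It also contains the homological Theorem 4′, because a homologically non-trivial orbit is essential.

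I know of no proof in this generality other than Kokarev's. For spheres, he shows that the orbits form a regular $2n$-dimensional moduli space of solutions of a perturbed Cauchy–Riemann equation. He then uses a cobordism inside a universal moduli space. For tori, he checks a spectral non-degeneracy condition along the orbits and applies the Morse–Bott degree formula of Kokarev and Kuksin [KK]. This gives a signed count of perturbed holomorphic tori equal to $\pm\chi(M)$.

Two related results are not used here. Lalonde and McDuff [LM] proved that the rational homology of the Hamiltonian group acts trivially on that of $M$. For simply connected $M$, Weingram's incompressibility theorem [W] implies that spheres in $G$ have null-homotopic orbits. Neither result determines the homotopy class of an orbit in general.

### What is new

**Theorem A.** *If a smooth family $\phi:S^2\to G$ has essential orbits, then for every compatible $J$ there is a non-constant $J$-holomorphic sphere of energy at most $\frac14A(\phi)$.*

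**Theorem B.** *Let $\chi(M)\ne0$. Fix a compatible $J$ and a conformal structure on $T^2$. If a smooth family $\phi:T^2\to G$ has essential orbits, then there is a smooth family $\hat\psi:S^2\to G$ with essential orbits and $A(\hat\psi)\le\frac{10}{3}E(\phi)$.*

These imply Kokarev's theorem (see §4), with (b) improved to
$$S(J)\le\tfrac14E(\phi)\quad\text{for spheres},\qquad S(J)\le\tfrac56E(\phi)\quad\text{for tori}.\tag{2}$$

There are two simplifications.

* Theorem B is elementary. It replaces all the analysis on tori: the Morse–Bott formula, the spectral condition and the orientation of moduli spaces.
* In Theorem A, one inequality (Lemma 1) bounds the energy of bubbles and identifies the solutions at both ends of the homotopy. The only kernel we compute is that of the ordinary $\bar\partial$ on functions. We need no regularity statement along the orbits, no universal moduli space and no correction term $\Delta$.

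The factor $\frac14$ gained in Theorem A pays for the factor $\frac{10}3$ lost in Theorem B. This is why the reduction recovers the quantitative theorem as well.

Several ingredients are borrowed. Equation (3) below at $\tau=1$, and the substitution $v=\phi^{-1}u$, come from [K]. Continuation from a constant sphere and the graph trick are Gromov's [Gr]. Lemma 1 is a variant of the familiar bound of energy by curvature for Hamiltonian connections [MS, §8.1]. Lemma 4 is Gottlieb's theorem [Go], and Lemma 5 is Moser's argument, as in [K]. All five lemmas are proved below.

### Standard tools

We use the usual Sobolev setting for the Cauchy–Riemann operator [MS, §3.1] and three textbook facts.

**(F1) Elliptic regularity** [MS, Theorems B.4.1 and B.4.2]. A $C^1$ pseudoholomorphic map is smooth. Let $I_k\to I$ in $C^\infty$ be almost complex structures on a closed manifold. Then any sequence of $I_k$-holomorphic maps from a fixed Riemann surface, with uniformly bounded first derivatives, has a subsequence converging in $C^\infty_{\rm loc}$.

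**(F2) Removal of singularities** [MS, Theorem 4.1.2]. A $J$-holomorphic map $\mathbb C\to M$ of finite energy extends to a $J$-holomorphic sphere.

**(F3) Riemann–Roch** [MS, Theorem C.1.10]. A real linear Cauchy–Riemann operator on a trivial complex bundle of rank $n$ over $S^2$ is Fredholm of real index $2n$.

## 2. Spheres: proof of Theorem A

Let $\phi:S^2\to G$ be smooth. Assume that there is no non-constant $J$-holomorphic sphere of energy at most $\frac14A(\phi)$. We shall find a null-homotopic orbit.

Fix $p\in M$ and $z_0\in S^2$, and put $w(z)=\phi_z^{-1}(p)$. Give $S^2$ the round metric, and choose its orientation so that
$$\int_{S^2}w^*\omega\le0 .$$
Define linear maps $X(z,x):T_zS^2\to T_xM$ by
$$X(z,\phi_z(y))=d\phi^y(z).$$
They depend smoothly on $(z,x)$. Along a map $u:S^2\to M$ we write $X$ for $X(z,u(z))$. For $\tau\in[0,1]$ consider the equation
$$(du-\tau X)^{0,1}=0,\tag{3}$$
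which says that $du-\tau X$ is complex linear. Let $Z$ be the set of pairs $(\tau,u)$ such that $u$ is a smooth **null-homotopic** solution of (3) with $u(z_0)=p$.

**Lemma 1.** *Every $(\tau,u)\in Z$ satisfies*
$$\frac12\int_{S^2}|du-\tau X|^2\le\tau(1-\tau)A(\phi).$$
*If $\tau=0$ then $u\equiv p$. If $\tau=1$ then $u$ is an orbit.*

*Proof.* Put $v(z)=\phi_z^{-1}(u(z))$. Differentiating $u(z)=\phi_z(v(z))$ gives
$$du-X=d\phi_z\circ dv,$$
where $d\phi_z$ is the differential of the symplectomorphism $\phi_z$. Hence $q(du-X)=q(dv)$. By (1), and because $q$ is a quadratic form,
$$\tfrac12|du-\tau X|^2=q(du-\tau X)=(1-\tau)\,q(du)+\tau\,q(du-X)-\tau(1-\tau)\,q(X).$$
Integrate over $S^2$. Since $u$ is homotopic to the constant $p$, the map $v$ is homotopic to $w$. Therefore
$$\int q(du)=0,\qquad\int q(du-X)=\int w^*\omega\le0,\qquad\int|q(X)|\le A(\phi).$$
This proves the inequality. For $\tau=0$ it gives $du=0$. For $\tau=1$ it gives $dv=0$, so $u$ is an orbit. ∎

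It remains to show that $Z$ contains a point with $\tau=1$.

**Lemma 2.** *$Z$ is compact in the $C^\infty$ topology.*

*Proof.* A map $u$ solves (3) exactly when its graph $z\mapsto(z,u(z))$ is holomorphic for the almost complex structure
$$I_\tau(\zeta,\xi)=\big(j\zeta,\ J(\xi-\tau X\zeta)+\tau Xj\zeta\big)$$
on $S^2\times M$. This structure restricts to $J$ on each fibre $\{z\}\times M$.

Take a sequence $(\tau_k,u_k)\in Z$, and let $R_k=\max|du_k|$ be attained at $z_k$. We may assume that $\tau_k\to\tau$ and $z_k\to z_*$. If $R_k$ is bounded, (F1) applied to the graphs gives a convergent subsequence, and its limit lies in $Z$.

Otherwise we may assume that $R_k\to\infty$. Let $\sigma_k:\mathbb C\to S^2$ be a holomorphic inverse stereographic projection with $\sigma_k(0)=z_k$. Scale it so that it multiplies lengths by $1/R_k$ at $0$, and hence by at most $1/R_k$ everywhere. Then $f_k=u_k\circ\sigma_k$ satisfies
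$$|df_k|\le1=|df_k(0)|.$$
By (F1), a subsequence of the $I_{\tau_k}$-holomorphic maps $(\sigma_k,f_k)$ converges in $C^\infty_{\rm loc}$. The limit is $(z_*,f)$, where $f:\mathbb C\to M$ is non-constant and $J$-holomorphic. Also
$$(du_k-\tau_kX)\circ d\sigma_k=df_k+O(1/R_k)\longrightarrow df .$$
Conformal invariance of the integral, Fatou's lemma and Lemma 1 now give $\frac12\int_{\mathbb C}|df|^2\le\frac14A(\phi)$. By (F2), this contradicts our assumption. ∎

**Lemma 3.** *$Z$ contains a point with $\tau=1$.*

*Proof.* Let $\mathcal B$ be the Hilbert manifold of null-homotopic $W^{3,2}$ maps $u:S^2\to M$ with $u(z_0)=p$. The left side of (3) is a smooth section $F$ of a Hilbert bundle over $[0,1]\times\mathcal B$. The fibre at $(\tau,u)$ consists of the $u^*TM$-valued $(0,1)$-forms of class $W^{2,2}$. Since $W^{3,2}\subset C^1$, (F1) shows that the zero set of $F$ is $Z$.

At a zero, the derivative $D$ of $F$ in the variable $u$ is a real linear Cauchy–Riemann operator on $u^*TM$, restricted to the sections vanishing at $z_0$. (The term $\tau X$ contributes only in order zero.) The bundle $u^*TM$ is trivial because $u$ is null-homotopic, and vanishing at $z_0$ is a condition of codimension $2n$. By (F3), $D$ has index $0$.

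By Lemma 1, the only zero with $\tau=0$ is the constant map $p$. There $D$ is the ordinary $\bar\partial$ on functions $S^2\to T_pM$ vanishing at $z_0$. It is injective by Liouville's theorem, and hence invertible.

Suppose that $F$ has no zero with $\tau=1$. We apply the usual parity argument. The cokernels of $D$ are finite-dimensional, surjectivity is an open condition, and $Z$ is compact. So, using cut-off functions, we can choose finitely many smooth sections $\eta_1,\dots,\eta_N$ that span the cokernel of $D$ at every point of $Z$. We can take them to vanish on $\{\tau=0\}$, because $D$ is already onto at $(0,p)$. Put
$$\widehat F(\tau,u,\lambda)=F(\tau,u)+\sum_{i=1}^N\lambda_i\,\eta_i(\tau,u),\qquad(\tau,u,\lambda)\in[0,1)\times\mathcal B\times\mathbb R^N .$$
Along $Z\times\{0\}$, the derivative of $\widehat F$ in $(u,\lambda)$ is onto and has index $N$. By the implicit function theorem, an open neighbourhood $W$ of $Z\times\{0\}$ in $\widehat F^{-1}(0)$ is a smooth $(N+1)$-manifold with boundary $W\cap\{\tau=0\}$. This boundary consists of points $(0,p,\lambda)$, and $\lambda$ is a coordinate system on it.

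Choose a compact neighbourhood $K$ of $Z\times\{0\}$ in $W$. Its frontier in $W$ is compact and misses $W\cap\{\lambda=0\}=Z\times\{0\}$. So for all small $\lambda$, the fibre $K_\lambda$ of the projection $K\to\mathbb R^N$ misses this frontier and contains $(0,p,\lambda)$. By Sard's theorem we can take such a $\lambda$ to be a regular value. Then $K_\lambda$ is a compact 1-manifold with exactly one boundary point, which is impossible. ∎

Lemma 3 gives a null-homotopic solution at $\tau=1$, and by Lemma 1 it is an orbit. This proves Theorem A. ∎

## 3. Tori: proof of Theorem B

The Euler characteristic enters only through the following lemma.

**Lemma 4 (Gottlieb).** *Let $\chi(M)\ne0$, and let $(a_s)_{s\in[0,1]}$ be a loop in $G$ based at the identity. Then the loops $s\mapsto a_s(x)$ are contractible in $M$.*

*Proof.* Let $P$ be the space of paths in $M$ modulo homotopy with fixed endpoints. The endpoint map makes $P$ a covering space of $M\times M$, so $P$ is an oriented manifold. Define $\gamma_s:M\to P$ by sending $x$ to the class of the path $r\mapsto a_{rs}(x)$, $0\le r\le1$.

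The map $\gamma_0$ is an embedding that lifts the diagonal. Its normal bundle is $TM$, so its self-intersection number is $\chi(M)$. If one of the loops $s\mapsto a_s(x)$ is non-contractible, then all are, and $\gamma_1(M)$ is disjoint from $\gamma_0(M)$. Since $\gamma_1$ is homotopic to $\gamma_0$, this forces $\chi(M)=0$. ∎

Now let $\phi:T^2\to G$ be as in Theorem B.

**Coordinates.** The energy is conformally invariant, so we may take $T^2=\mathbb C/\Gamma$ with its flat metric. Choose a reduced basis $e_1,e_2$ of the lattice $\Gamma$, so that the angle $\theta$ between $e_1$ and $e_2$ lies in $[\pi/3,2\pi/3]$. Write $z=se_1+te_2$ with $s,t\in\mathbb R/\mathbb Z$, and put $\rho(s,t)=\max_x|d\phi^x(z)|$. Then
$$|e_1||e_2|\iint\rho^2\,ds\,dt=\frac{2E(\phi)}{\sin\theta}\le\frac4{\sqrt3}E(\phi).\tag{4}$$
After translating $s$, we may assume that
$$\int\rho(0,t)^2\,dt\le\iint\rho^2\,ds\,dt.\tag{5}$$
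We may also assume that $\phi_{0,0}=\mathrm{id}$, since composing on the right with $\phi_{0,0}^{-1}$ only relabels the orbits.

**The sphere.** Put
$$b_t=\phi_{0,t},\qquad\psi_{s,t}=b_t^{-1}\circ\phi_{s,t}.$$
Then $\psi$ is the identity on both boundary circles of the cylinder $[0,1]\times\mathbb R/\mathbb Z$. Collapsing these circles to two poles gives a family $\hat\psi:S^2\to G$.

To make $\hat\psi$ smooth at the poles, replace $s$ by a smooth non-decreasing function of $s$ that equals $0$ near $0$ and $1$ near $1$. This changes neither the homotopy class nor the area, so $A(\hat\psi)=A(\psi)$.

**Its orbits are essential.** Fix $p\in M$, and suppose that $\hat\psi^p$ is null-homotopic. Then it extends over the ball $B^3$. Both poles map to $p$, so the extension descends to the space $Q$ obtained from $B^3$ by identifying the poles.

The meridian $t=0$ becomes a circle in $Q$, and the inclusion of this circle is a homotopy equivalence. On this circle our map is the loop $s\mapsto\phi_{s,0}(p)$, which is contractible by Lemma 4. Hence $Q\to M$ is null-homotopic.

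The torus orbit $\psi^p:T^2\to M$ factors through $Q$. So there is a homotopy $h_r$ from $\psi^p$ to the constant $p$. Then $b_t(h_r(s,t))$ is a homotopy from $\phi^p$ to the map $(s,t)\mapsto b_t(p)$. The latter is null-homotopic, again by Lemma 4. This contradicts the hypothesis on $\phi$.

**Its area.** Differentiate $\phi_{s,t}(x)=b_t(\psi_{s,t}(x))$. With $y=\psi_{s,t}(x)$ and $\dot b_t=\partial_tb_t$, we get
$$db_t(\partial_s\psi^x)=\partial_s\phi^x,\qquad db_t(\partial_t\psi^x)=\partial_t\phi^x-\dot b_t(y).$$
Since $b_t$ is symplectic,
$$\omega(\partial_s\psi^x,\partial_t\psi^x)=\omega(\partial_s\phi^x,\partial_t\phi^x)-\omega\big(\partial_s\phi^x,\dot b_t(y)\big).$$
Here $|\partial_s\phi^x|\le|e_1|\,\rho(s,t)$ and $|\dot b_t(y)|\le|e_2|\,\rho(0,t)$. The Cauchy–Schwarz inequality, (5) and (4) therefore give
$$A(\psi)\le A(\phi)+|e_1||e_2|\iint\rho(s,t)\,\rho(0,t)\,ds\,dt\le\Big(1+\frac4{\sqrt3}\Big)E(\phi)\le\frac{10}3E(\phi).$$
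This proves Theorem B. ∎

## 4. Deduction of Kokarev's theorem

Suppose first that $\phi$ is smooth and has essential orbits. If $\Sigma=S^2$, Theorem A gives a non-constant $J$-holomorphic sphere of energy at most $\frac14A(\phi)\le\frac14E(\phi)$. If $\Sigma=T^2$ and $\chi(M)\neq0$, apply Theorem A to the family $\hat\psi$ of Theorem B. This gives such a sphere of energy at most $\frac14\cdot\frac{10}3E(\phi)=\frac56E(\phi)$.

We have proved (2), and hence (b), since $\Delta\ge0$. We have also proved (a) for smooth families. The general case of (a) follows by smoothing.

**Lemma 5.** *For every family $\phi:\Sigma\to G$ there is a smooth family whose orbits are homotopic to those of $\phi$.*

*Proof.* Embed $M$ in a Euclidean space, and let $\pi$ be a smooth retraction of a tubular neighbourhood onto $M$. Take a smooth partition of unity $(\kappa_i)$ on $\Sigma$ with small supports, choose $z_i\in\operatorname{supp}\kappa_i$, and put
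$$f_z(x)=\pi\Big(\sum_i\kappa_i(z)\,\phi_{z_i}(x)\Big).$$
This is smooth in $(z,x)$, and $f_z$ is $C^1$-close to $\phi_z$ uniformly in $z$. So $f_z$ is a diffeomorphism homotopic to $\phi_z$, and the forms $\omega_{z,r}=(1-r)\omega+rf_z^*\omega$, $r\in[0,1]$, are symplectic and cohomologous.

Hodge theory gives primitives $\alpha_z$ of $f_z^*\omega-\omega$ that depend smoothly on $z$. Define $Y_{z,r}$ by $\omega_{z,r}(Y_{z,r},\cdot)=-\alpha_z$, and let $g_{z,r}$ be its flow in the time $r$, with $g_{z,0}=\mathrm{id}$. Then $g_{z,r}^*\omega_{z,r}=\omega$, so $f_z\circ g_{z,1}$ is a smooth family in $G$. Its orbits are homotopic to those of $f$. These are uniformly close to the orbits of $\phi$, and hence homotopic to them. ∎

**Remark.** The last example in [K, §1.2] asserts that some tori in $SO(3)$ have essential orbits on $S^2$. This would conflict with §3, because $\pi_2(SO(3))=0$. The assertion is mistaken: $H^2(SO(3);\mathbb R)=0$, so every composite $T^2\to SO(3)\to S^2$ has degree zero and is null-homotopic. The theorems of [K] do not depend on that example.

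## References

[Go] D. H. Gottlieb, *A certain subgroup of the fundamental group*, Amer. J. Math. 87 (1965), 840–856.

[Gr] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.

[K] G. Kokarev, *On the topology of the evaluation map and rational curves*, arXiv:math/0603255.

[KK] G. Kokarev and S. Kuksin, *Quasi-linear elliptic differential equations for mappings of manifolds, II*, Ann. Global Anal. Geom. 31 (2007), 59–113.

[LM] F. Lalonde and D. McDuff, *Symplectic structures on fiber bundles*, Topology 42 (2003), 309–347; arXiv:math/0010275.

[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS Colloquium Publications 52, 2012.

[W] S. Weingram, *On the incompressibility of certain maps*, Ann. of Math. (2) 93 (1971), 476–485.
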